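\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathrm{Pr}}

\begin{document}

\title{A Short Proof of the $1/e$ Barrier for I.I.D.\@ Random Variables\\ from an Unknown Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gambler is shown independent draws $X_1,\dots,X_n$ from a distribution she does not know, and may accept one of them at the moment it appears. Treating the draws as candidates in the secretary problem earns her a $1/e$ fraction of the expected maximum. Correa, D\"utting, Fischer, and Schewior proved that, as $n$ grows, no stopping rule guarantees more. Their proof rests on Ramsey's theorem, and two recent proofs replace it by a Bayesian analysis of an explicit mixture of distributions. We give a self-contained proof that consists of two counting inequalities and a harmonic sum. It uses no Ramsey theory, computes no posterior, and does not appeal to the optimality of the secretary rule. The same two inequalities yield the known upper bounds for a gambler who has $o(n)$ or $\gamma n$ additional samples, or who knows a prior over the distribution.
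\end{abstract}

\section{Introduction}

How much a decision maker loses by having to choose online depends on what she knows in advance. Two classical stopping problems mark the ends of the range. In the \emph{secretary problem} she can only compare $n$ candidates who arrive in random order, and her best chance of choosing the top candidate tends to $1/e$~\cite{GM66,Fer89}. In the i.i.d.\@ \emph{prophet problem} she sees $n$ non-negative draws from a distribution she knows, and the largest fraction of the expected maximum that she can always secure is about $0.745$~\cite{HK82,Ker86,CFHOV21}.

Correa, D\"utting, Fischer, and Schewior~\cite{CDFS} asked what happens to the prophet problem when the distribution is unknown. The secretary rule still secures a $1/e$ fraction. Their main theorem says that this cannot be improved, even though a stopping rule sees numerical values and may try to learn from them.

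\paragraph{Our Contribution}
We give a short proof of this theorem, see Theorem~\ref{thm:main} in Section~\ref{sec:none}. We use a chain of distributions $F_0,F_1,\dots,F_M$, in which $F_m$ arises from $F_{m-1}$ by adding a much larger \emph{top} value with a small probability~$p$. Only the top value matters for the reward, and the prophet obtains it with probability about~$pn$.

Run any stopping rule on a random member of the chain. Let $a_j$ be the probability that it continues past step~$j$, and $\rho$ the probability that it passes over a top value. We make two observations.
\begin{itemize}
\item The rule sees $p\sum_j a_j$ top values in expectation, and each is either accepted or passed over. It therefore accepts one with probability at most $p\sum_j a_j-\rho$.
\item Conditioning on the absence of top values merely moves us one step down the chain, which hardly changes~$a_j$. A rule that continues past step~$j$ has thus seen a top value about as often as chance dictates, so $pa_j$ is at most about $\rho/j$.
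\end{itemize}
The sum of $1/j$ from $n/e$ to $n$ is about~$1$, so the terms with $j\geq n/e$ in the first bound are cancelled by~$-\rho$. The remaining terms add up to at most about $pn/e$, which is the theorem.

The hard distributions do not depend on the rule, so the bound also holds under a known prior, see Corollary~\ref{cor:prior}. With one further observation the argument covers rules that have samples, see Theorem~\ref{thm:samples} in Section~\ref{sec:samples}. This recovers the bounds of~\cite{CDFS} for $o(n)$ and $\gamma n$ samples, and without samples it gives the exact optimal guarantee for each~$n$. We do not revisit the sample-based algorithms of~\cite{CDFS}.

\paragraph{Earlier Proofs}
The proof in~\cite{CDFS} first makes a rule insensitive to the order of past observations. It then applies the infinite Ramsey theorem for hypergraphs to find a set of values on which the rule acts almost only on comparisons, couples the rule with a secretary rule, and invokes the solution of the secretary problem. The idea of letting one rare and very large value carry the reward comes from that proof. Correa, D\"utting, Fischer, Schewior, and Ziliotto~\cite{CDFSZ} extended the bound to a known prior, using the finite Ramsey theorem and a minimax argument.

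Closest to our work are two recent papers that study priors on a given number $M$ of distributions and avoid Ramsey theory. AmaniHamedani, Aouad, I\c{s}{\i}k, Kesselheim, and Saberi~\cite{AAIKS} use nested truncated distributions, and prove a bound of $1/e+O(M^{-1/2})$ by constructing a dual martingale. Fischer and Schewior~\cite{FS} use shifted geometric distributions on the powers of a large base, and prove a bound of $1/e+O(M^{-2/3})$. They compute the posterior of the largest possible value, compare stopping with waiting at each record, bound the optimal policy in the limit $n\to\infty$ by the integral of a ``stopping surplus,'' and estimate this integral for a suitable prior.

Our distributions are not new: they are those of Fischer and Schewior with the low levels merged. The reduction to selecting the top value and the prior in Corollary~\ref{cor:prior} also appear in~\cite{FS}. What we contribute is the analysis. Both papers have to control the optimal Bayesian policy on their instance, and we replace that step by Lemma~\ref{lem:count}, which concerns only unconditional probabilities. The rate that comes out is $M^{-1/2}$, and we do not recover the sharper rate of~\cite{FS}.

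\paragraph{Further Related Work}
Hiding information behind a random scale is an old device. Ferguson~\cite{Fer89} used it for the game of googol, where values are visible and the aim is to pick the largest, and Gnedin~\cite{Gne94} solved that game exactly. Correa et al.~\cite{CFJLLSV} use a random scale to prove impossibility results for correlated prophet inequalities. Gravin, Sun, and Tang~\cite{GST} give a general explicit alternative to Ramsey arguments for problems with ordinal objectives. The first of our two inequalities is an application of Wald's identity~\cite{Wal44}. Bounding all rules at once by combining linear constraints on their stopping probabilities is in the spirit of the linear program of Buchbinder, Jain, and Singh~\cite{BJS14} for the secretary problem. None of these results is assumed in our proofs.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. We work in the model of~\cite{CDFS}. Samples $S_1,\dots,S_k$ and values $X_1,\dots,X_n$ are drawn independently from a distribution $F$ on~$\R_+$. A \emph{$(k,n)$-stopping rule} consists of functions $r_i:\R_+^{k+i}\to[0,1]$ for $i\in[n]$, which may not depend on~$F$. If the rule reaches step~$i$, it stops there with probability $r_i(S_1,\dots,S_k,X_1,\dots,X_i)$. Its stopping time $\tau$ thus satisfies, for $0\leq j\leq n$,
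\begin{equation}\label{eq:rule}
	\PP[\tau>j\mid S_1,\dots,S_k,X_1,\dots,X_n]=\prod_{i=1}^{j}\bigl(1-r_i(S_1,\dots,S_k,X_1,\dots,X_i)\bigr).
\end{equation}
All that matters below is that the right-hand side involves neither $F$ nor any value after~$X_j$.

The reward is $X_\tau$, or zero if the rule never stops. A rule has \emph{guarantee}~$\alpha$ if $\EE[X_\tau]\geq\alpha\,\EE[\max_i X_i]$ for every~$F$. Forcing a rule to stop at the last step cannot lower its reward, so in proving upper bounds we assume that $\tau\leq n$.

\section{No Samples}\label{sec:none}

This section treats $(0,n)$-stopping rules. In Section~\ref{sec:bound} we derive the upper bound from a counting lemma, and in Section~\ref{sec:lemma} we prove the lemma. These two subsections contain the entire proof.

\subsection{An Upper Bound of $\mathbf{1/e}$}\label{sec:bound}

The following is Theorem~2 of~\cite{CDFS}, with an explicit threshold for~$n$.

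\begin{theorem}\label{thm:main}
Let $\delta>0$ and $n\geq\max\{2,2/\delta\}$. For every $(0,n)$-stopping rule with stopping time~$\tau$ there is a distribution $F$ with finite support such that, for $X_1,\dots,X_n$ drawn independently from~$F$,
\[
	\EE[X_\tau]\leq\Bigl(\frac1e+\delta\Bigr)\cdot\EE[\max\{X_1,\dots,X_n\}].
\]
\end{theorem}

We will find $F$ among the following distributions.

\begin{definition}\label{def:chain}
Let $p\in(0,1)$ and let $M\geq2$ be an integer. Let $F_0$ be the point mass at~$1$. For $m\in[M]$, a draw from $F_m$ equals $M^m$ with probability~$p$, and is otherwise a draw from~$F_{m-1}$.
\end{definition}

We write $\PP_m$ and $\EE_m$ when the values are drawn from~$F_m$. Without a subscript, probabilities refer to the experiment in which $J$ is chosen uniformly from $[M]$ and the values are then drawn independently from~$F_J$. Call $X_i$ \emph{top} if $X_i=M^J$, and for a given rule let
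\[
	w=\PP[X_\tau\text{ is top}],\qquad
	\rho=\PP[X_i\text{ is top for some }i<\tau],\qquad
	a_j=\PP[\tau>j].
\]

\begin{lemma}\label{lem:count}
Every $(0,n)$-stopping rule with $\tau\leq n$ satisfies
\begin{align}
	w+\rho&\leq p\sum_{j=0}^{n-1}a_j, \label{eq:wald}\\
	\bigl(1-(1-p)^j\bigr)\,a_j&\leq\rho+\frac1M\qquad\text{for }1\leq j<n. \label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under $F_m$, every value other than $M^m$ is at most $M^{m-1}$, so
\begin{equation}\label{eq:rewards}
	\EE_m[X_\tau]\leq M^m\Bigl(\PP_m[X_\tau=M^m]+\frac1M\Bigr)
	\qquad\text{and}\qquad
	\EE_m[\max_iX_i]\geq M^m\bigl(1-(1-p)^n\bigr).
\end{equation}
Since $w$ is the average of $\PP_m[X_\tau=M^m]$ over $m\in[M]$, there is an $m$ with
\begin{equation}\label{eq:ratio}
	\frac{\EE_m[X_\tau]}{\EE_m[\max_iX_i]}\leq\frac{w+1/M}{1-(1-p)^n}.
\end{equation}

To bound $w$, let $c=\lceil n/e\rceil+1\leq n$. In~\eqref{eq:wald} use $a_j\leq1$ for $j<c$, and use~\eqref{eq:shift} for $j\geq c$. This gives
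\begin{equation}\label{eq:w}
	w\leq pc+\sigma\Bigl(\rho+\frac1M\Bigr)-\rho,
	\qquad\text{where}\quad
	\sigma=\sum_{j=c}^{n-1}\frac{p}{1-(1-p)^j}.
\end{equation}
As $p\to0$, the sum $\sigma$ tends to $\sum_{j=c}^{n-1}1/j\leq\ln\frac{n-1}{c-1}<1$. For all small $p$ we thus have $\sigma\leq1$ and $w\leq pc+1/M$. With $M=\lceil1/p^2\rceil$, the right-hand side of~\eqref{eq:ratio} is then at most
\[
	\frac{pc+2p^2}{1-(1-p)^n}\;\xrightarrow{\;p\to0\;}\;\frac cn<\frac1e+\frac2n\leq\frac1e+\delta .
\]
Any sufficiently small $p$ therefore yields the required distribution $F=F_m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:lemma}

\begin{proof}
For~\eqref{eq:wald}, count the top values among $X_1,\dots,X_\tau$. The last of these variables contributes $w$ to the expected count, and the earlier ones contribute at least~$\rho$. Given~$J$, the value $X_i$ is top with probability~$p$, and by~\eqref{eq:rule} it is independent of the event $\tau>i-1$. Hence
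\[
	w+\rho\leq\sum_{i=1}^n\PP[\tau>i-1\text{ and }X_i\text{ is top}]=p\sum_{i=1}^na_{i-1}.
\]

For~\eqref{eq:shift}, let $A$ be the event that none of $X_1,\dots,X_j$ is top. Given $J=m$, this event has probability $(1-p)^j$, and conditioned on it $X_1,\dots,X_j$ are independent draws from~$F_{m-1}$. By~\eqref{eq:rule},
\[
	\PP[\tau>j\text{ and }A]=(1-p)^j\cdot\frac1M\sum_{m=1}^M\PP_{m-1}[\tau>j]\leq(1-p)^j\Bigl(a_j+\frac1M\Bigr),
\]
where the inequality holds because $a_j=\frac1M\sum_{m=1}^M\PP_m[\tau>j]$ and $\PP_0[\tau>j]\leq1$. If $\tau>j$ and $A$ fails, the rule has passed over a top value. Thus $a_j\leq\rho+(1-p)^ja_j+1/M$, which is~\eqref{eq:shift}.
\end{proof}

Ties play no role in the argument. To obtain continuous distributions, replace each point mass $M^m$, for $0\leq m\leq M$, by the uniform distribution on $(M^m-1,M^m]$, and call a value top if it lies in $(M^J-1,M^J]$. The lemma is unaffected, and the second bound in~\eqref{eq:rewards} loses only a factor $1-1/M$.

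\subsection{Extension of the Upper Bound to a Known Prior}

Because Definition~\ref{def:chain} makes no reference to the rule, we also obtain Theorem~5.1 of~\cite{CDFSZ}, with the rate found in~\cite{AAIKS}.

\begin{corollary}\label{cor:prior}
Let $n,M\geq2$ and $p=1/(n\sqrt M)$. Suppose that $m\in[M]$ is chosen with probability proportional to $M^{-m}$, and that $X_1,\dots,X_n$ are then drawn independently from~$F_m$. The expected reward of every $(0,n)$-stopping rule is at most $1/e+2/n+9/\sqrt M$ times the expected maximum.
\end{corollary}

\begin{proof}
Multiplying both bounds in~\eqref{eq:rewards} by $M^{-m}$ and summing over $m$ shows that the ratio of the two expectations is at most the right-hand side of~\eqref{eq:ratio}. Let $\varepsilon=np=1/\sqrt M$. From $(1-p)^j\leq1/(1+jp)$ we get $p/(1-(1-p)^j)\leq1/j+p$, and hence $\sigma\leq1+\varepsilon$. The union bound gives $\rho\leq\varepsilon$, so~\eqref{eq:w} implies $w+1/M\leq\varepsilon c/n+4\varepsilon^2$. Since $1-(1-p)^n\geq\varepsilon-\varepsilon^2/2\geq\varepsilon/(1+\varepsilon)$, the ratio is at most $(c/n+4\varepsilon)(1+\varepsilon)\leq c/n+9\varepsilon$.
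\end{proof}

\section{Any Number of Samples}\label{sec:samples}

A sample is a value that the rule is obliged to pass over. Samples therefore force $\rho$ to be large, and this is the only new ingredient needed to handle them.

\subsection{A Parametric Upper Bound}

For $N=n+k\geq2$ and $\gamma\geq0$, let
\[
	\alpha_{k,n}=\max_{\max\{k,1\}\leq s<N}\;\frac sn\sum_{j=s}^{N-1}\frac1j
	\qquad\text{and}\qquad
	b(\gamma)=\begin{cases}
		(1+\gamma)/e&\text{if }\gamma\leq1/(e-1),\\
		\gamma\ln(1+1/\gamma)&\text{otherwise,}
	\end{cases}
\]
where $s$ ranges over integers.

\begin{theorem}\label{thm:samples}
Let $\delta>0$, $n\geq1$, and $k\geq0$ with $n+k\geq2$. For every $(k,n)$-stopping rule with stopping time~$\tau$ there is a distribution $F$ with finite support under which
\[
	\EE[X_\tau]\leq(\alpha_{k,n}+\delta)\cdot\EE[\max\{X_1,\dots,X_n\}].
\]
Moreover, $\alpha_{k,n}\leq b(k/n)+1/n$.
\end{theorem}

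\begin{proof}
Regard the rule as a $(0,N)$-stopping rule that never stops on the first $k$ values, and define $w$, $\rho$, and $a_j$ accordingly. Lemma~\ref{lem:count} then holds with $N$ in place of~$n$. Inequality~\eqref{eq:ratio} holds as it stands, because the prophet still chooses among $n$ values.

Let $h_j=(1-(1-p)^j)/p$, so that $0=h_0<h_1<\cdots$ and $h_j\to j$ as $p\to0$. Let $D=(\rho+1/M)/p$. By~\eqref{eq:shift} we have $h_ja_j\leq D$ for $0\leq j<N$. In particular $D\geq h_k$, since $a_k=1$. Now~\eqref{eq:wald} gives
\[
	w\leq p\,g(D)+\frac1M,
	\qquad\text{where}\quad
	g(x)=1+\sum_{j=1}^{N-1}\min\Bigl\{1,\frac{x}{h_j}\Bigr\}-x.
\]
The function $g$ is linear between consecutive points $h_j$ and decreasing beyond $h_{N-1}$, so $g(D)\leq\max_{k\leq s<N}g(h_s)$. For $1\leq s<N$,
\[
	g(h_s)=s+\sum_{j=s}^{N-1}\frac{h_s}{h_j}-h_s\;\xrightarrow{\;p\to0\;}\;s\sum_{j=s}^{N-1}\frac1j,
\]
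and $g(h_0)=1$ is at most the limit for $s=1$. With $M=\lceil1/p^2\rceil$, the right-hand side of~\eqref{eq:ratio} is thus at most $(p\max_{k\leq s<N}g(h_s)+2p^2)/(1-(1-p)^n)$, which tends to $\alpha_{k,n}$ as $p\to0$. This proves the first claim.

For the second, note that $s\sum_{j=s}^{N-1}1/j\leq1+s\ln(N/s)$. The function $s\mapsto s\ln(N/s)$ increases up to $s=N/e$ and decreases afterwards. Its maximum over $s\geq k$ is therefore $N/e$ if $k\leq N/e$ and $k\ln(N/k)$ otherwise, and in both cases it equals $n\,b(k/n)$.
\end{proof}

Taking $k=\gamma n$ gives Theorem~4 of~\cite{CDFS}, including the bound of $b(1)=\ln2$ for $n$ samples. Since $b(\gamma)\to1/e$ as $\gamma\to0$, taking $k=o(n)$ gives Corollary~1 of~\cite{CDFS}, which states that a sublinear number of samples does not help.

\subsection{A Matching Lower Bound Without Samples}

For $k=0$ the bound of Theorem~\ref{thm:samples} is attained for every $n$, by the classical secretary rule~\cite{GM66}. The argument is that of Theorem~1 in~\cite{CDFS}, and we include it for completeness.

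\begin{proposition}\label{prop:exact}
For every $n\geq2$, the largest guarantee of a $(0,n)$-stopping rule is~$\alpha_{0,n}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:samples} no guarantee exceeds $\alpha_{0,n}$. Let $s$ attain the maximum in the definition of~$\alpha_{0,n}$. Break ties by independent uniform labels, reject the first $s$ values, and accept the first later value that beats all its predecessors. This is a $(0,n)$-stopping rule, with $r_i$ the probability of stopping at step~$i$ given $X_1,\dots,X_i$ and $\tau\geq i$.

The ranking of the labeled values is uniformly random and independent of $\max_iX_i$. The best of them is in position $j+1$ with probability $1/n$. For $j\geq s$ it is then accepted exactly when the best of the first $j$ values is among the first~$s$, which has probability~$s/j$. The rule thus accepts the best value with probability $\frac sn\sum_{j=s}^{n-1}\frac1j=\alpha_{0,n}$, independently of its size, and so $\EE[X_\tau]\geq\alpha_{0,n}\,\EE[\max_iX_i]$.
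\end{proof}

\end{document}
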